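\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\PS}{L^2_{\loc}(0,T;H^1_{\loc}(\Omega))}

\title[Solutions and supersolutions without obstacle problems]{Weak solutions and supersolutions to the porous medium equation without obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of B\"ogelein, Lehtel\"a and Sturm on the porous medium equation. Locally bounded $m$-supercaloric functions are weak supersolutions with $u^{\frac{m+1}2}\in\PS$, and the two common definitions of weak solution agree. The proofs rest on one energy inequality and on restarting the equation at finitely many times.
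\end{abstract}

\maketitle

\section{Introduction}

This note concerns non-negative solutions and supersolutions of
\begin{equation}\label{pme}
\partial_t u-\Delta u^m=0\quad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where $m>1$ and $\Omega\subset\mathbb R^n$ is a bounded domain. Some authors ask a weak solution to have $\nabla u^m$ locally square integrable \cite{KL,V}, and others ask this of $\nabla u^{\frac{m+1}2}$ \cite{DGV}. B\"ogelein, Lehtel\"a and Sturm \cite{BLS} proved that the choice makes no difference. They also obtained both properties for locally bounded $m$-supercaloric functions, which are defined by comparison with solutions (see Def.~\ref{def:cal}). Our purpose is to reach these two results by a short and direct route.

The first one is \cite[Thm.~1.1]{BLS}. We obtain it with a wider range of exponents.

\begin{theorem}\label{thm1}
Every locally bounded $m$-supercaloric function $u$ is a weak supersolution to \eqref{pme}, and
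\begin{equation}\label{reg}
u^\alpha\in\PS\quad\text{for all }\alpha>\tfrac{m-1}2,
\end{equation}
in particular for $\alpha=\frac{m+1}2$. The map $t\mapsto u(\cdot,t)\in L^{m+1}_{\loc}(\Omega)$ is left-continuous on $(0,T)$, and it is continuous at all but countably many times.
\end{theorem}

\begin{remark}
In \cite[Def.~2.1]{BLS}, weak supersolutions are also required to belong to $C^0((0,T);L^{m+1}_{\loc}(\Omega))$. With that requirement the theorem would be false: the characteristic function of $\{t>T/2\}$ is $m$-supercaloric by the maximum principle, and it jumps in time. We therefore use the usual definition, as in \cite{BBGS,KLL,MS}. The last sentence of Theorem~\ref{thm1} states the time continuity that does hold.
\end{remark}

The supersolution property in Theorem~\ref{thm1} is due to Kinnunen and Lindqvist \cite{KL}. Their proof, the one in \cite{BLS}, and the one for fast diffusion in \cite{MS} all approximate $u$ by solutions of obstacle problems. In \cite{BLS} this involves a penalized equation, strong and weak solutions of a variational inequality, their H\"older continuity, their behavior off the coincidence set, and comparison on unions of cylinders. For continuous functions, see also \cite{LL}, where a Schwarz alternating method is employed.

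The second result is \cite[Thm.~1.2]{BLS}.

\begin{theorem}\label{thm2}
The following two conditions on $u\colon\Omega_T\to[0,\infty]$ are equivalent.
\begin{enumerate}
\item[(i)] $u\in C^0((0,T);L^{m+1}_{\loc}(\Omega))$, $u^m\in\PS$, and all $\ph\in C_0^\infty(\Omega_T)$ satisfy
\begin{equation}\label{weak1}
\iint_{\Omega_T}\big(-u\,\partial_t\ph+\nabla u^m\cdot\nabla\ph\big)\,dx\,dt=0.
\end{equation}
\item[(ii)] $u\in C^0((0,T);L^{2}_{\loc}(\Omega))$, $u^{\frac{m+1}2}\in\PS$, and all $\ph\in C_0^\infty(\Omega_T)$ satisfy
\begin{equation}\label{weak2}
\iint_{\Omega_T}\Big(-u\,\partial_t\ph+\tfrac{2m}{m+1}u^{\frac{m-1}2}\nabla u^{\frac{m+1}2}\cdot\nabla\ph\Big)\,dx\,dt=0.
\end{equation}
\end{enumerate}
\end{theorem}

A direct proof of (i)$\Rightarrow$(ii), by testing with $\max\{u,\eps\}$, is already given in \cite{BLS}. For the converse, that paper relies on the theorem of Dahlberg and Kenig \cite{DK} that distributional solutions are continuous, hence locally bounded. Our proof treats both implications at once and uses no result about \eqref{pme}. For Theorem~\ref{thm1}, we quote only the classical solvability of the Cauchy--Dirichlet problem in a ball.

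We end the introduction with the two ideas involved. The first is that one may test the equation with a truncation of $u$ as soon as $(1+u)^{1-m}|\nabla u^m|^2$ is locally integrable, which is the case under both (i) and (ii). This is seen by mollifying in space and applying Poincar\'e's inequality, in the spirit of the commutator estimates of \cite{CET,DL}. The test functions we then choose, and the iteration in Section~\ref{sec:sol}, are the familiar ones of Moser \cite{M}.

The second idea is to solve \eqref{pme} for a short time with data below the supercaloric function $u$, raise the result almost to $u$, and start again. The approximation stays below $u$ by the very definition of supercaloric functions, and it is a supersolution because it only jumps upwards. Alternating an evolution with a pointwise maximum is a well-known numerical scheme for optimal stopping, see e.g.\ \cite{J}. We are not aware of an earlier use of it for the present question.

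\section{Preliminaries}

We write $U_{t_1,t_2}=U\times(t_1,t_2)$ and $u(t)=u(\cdot,t)$. The parabolic boundary $\partial_pU_{t_1,t_2}$ consists of the bottom and the lateral side of the cylinder. Gradients are taken in $x$, and $\chi_E$ is the characteristic function of $E$. The definitions and lemmas stated in $\Omega_T$ apply equally to any other cylinder.

\begin{definition}
Let $u\ge0$ and $u^m\in\PS$. We call $u$ a \emph{weak supersolution} if the integral in \eqref{weak1} is non-negative for all non-negative $\ph\in C_0^\infty(\Omega_T)$. We call it a \emph{weak solution} if it satisfies (i) of Theorem~\ref{thm2}.
\end{definition}

\begin{definition}\label{def:cal}
A lower semicontinuous $u\colon\Omega_T\to[0,\infty]$, finite on a dense set, is \emph{$m$-supercaloric} if the following holds for each $U_{t_1,t_2}\Subset\Omega_T$. Any weak solution $w\in C^0(\overline{U_{t_1,t_2}})$ with $w\le u$ on $\partial_pU_{t_1,t_2}$ satisfies $w\le u$ in $U_{t_1,t_2}$.
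\end{definition}

The solutions used for comparison come from the following classical result; see \cite{AP}, \cite[Chapters~5 and~7]{V}, or \cite[Thm.~2.4]{BBGS} and the references there.

\begin{lemma}\label{lem:exist}
Let $B$ be a ball, $s<\tau$, and let $f\in C^0(\overline B)$ be non-negative and zero on $\partial B$. Then \eqref{pme} has a non-negative weak solution $w\in C^0(\overline{B_{s,\tau}})$ with $w(s)=f$ and $w=0$ on $\partial B\times[s,\tau]$.
\end{lemma}

We also need the chain rule for powers. If $f\ge0$, $f,\nabla f\in L^1_{\loc}$ and $\beta>0$, then
\begin{equation}\label{chain}
\nabla f^\beta=\beta\chi_{\{f>0\}}f^{\beta-1}\nabla f,
\end{equation}
provided that $f^\beta$ and the right-hand side are locally integrable. To see this, apply the Lipschitz chain rule to $\min\{\max\{f,1/j\},j\}^\beta$ and let $j\to\infty$.

All our gradient estimates are special cases of the next lemma.

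\begin{lemma}\label{lem:energy}
Let $u\ge0$ and $v=u^m$ satisfy
\begin{equation}\label{hyp}
v,\ |\nabla v|,\ e\in L^1_{\loc}(\Omega_T),\qquad\text{where }e:=(1+u)^{1-m}|\nabla v|^2.
\end{equation}
Let $g\in C^1([0,\infty))$, with $g'$ compactly supported in $(0,\infty)$, and put
\[
G(s)=\int_0^sg(r)\,dr,\qquad H(s)=\int_0^smr^{m-1}g(r)\,dr.
\]
If $\partial_tu\ge\Delta v$ in the sense of distributions and $g\le0$, then
\begin{equation}\label{energy}
\frac1m\iint_{\Omega_T}\eta\,g'(u)u^{1-m}|\nabla v|^2\,dx\,dt\le\iint_{\Omega_T}\big(G(u)\partial_t\eta+H(u)\Delta\eta\big)\,dx\,dt
\end{equation}
for all non-negative $\eta\in C_0^\infty(\Omega_T)$. If $\partial_tu=\Delta v$, then \eqref{energy} holds with equality, and no sign condition on $g$ is needed.
\end{lemma}

\begin{proof}
Fix a cylinder $D\Subset\Omega_T$ containing the support of $\eta$. For small $\eps>0$, let $f_\eps$ be the standard mollification of a function $f$ in $x$, and let $\overline f(x,t)$ be the mean of $f(\cdot,t)$ over the ball $B(x,\eps)$. Constants $C$ do not depend on $\eps$.

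We first show that
\begin{equation}\label{dom}
|\nabla g(u_\eps)|^2+|\nabla g(u_\eps)|\,|\nabla v_\eps|\le C\,\overline e\quad\text{a.e.\ in }D.
\end{equation}
Fix $(x,t)$ and put $b=\overline v(x,t)^{1/m}$. By Jensen's inequality, $u_\eps(x,t)\le Cb$. Since $g'$ vanishes near $0$, we may thus assume that $b\ge c$, with $c>0$ independent of $\eps$ and $(x,t)$. The gradient of the mollifier has integral zero, and $|s-b|\le b^{1-m}|s^m-b^m|$ for all $s\ge0$. Hence Poincar\'e's inequality yields
\[
|\nabla u_\eps|\le\frac{C}{\eps^{n+1}}\int_{B(x,\eps)}|u-b|\,dy\le\frac{Cb^{1-m}}{\eps^{n+1}}\int_{B(x,\eps)}|v-b^m|\,dy\le Cb^{1-m}\,\overline{|\nabla v|}.
\]
Consequently,
\[
|\nabla g(u_\eps)|\le C(1+b)^{1-m}\,\overline{|\nabla v|}\qquad\text{and}\qquad|\nabla v_\eps|\le C\,\overline{|\nabla v|}.
\]
The Cauchy--Schwarz and Jensen inequalities give
\[
\big(\,\overline{|\nabla v|}\,\big)^2\le\overline{(1+u)^{m-1}}\;\overline e\le C(1+b)^{m-1}\,\overline e,
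\]
and \eqref{dom} follows.

Next, we multiply $\partial_tu_\eps\ge\Delta v_\eps$ by $\eta g(u_\eps)\le0$ and integrate. This is justified by a further mollification in $t$, which can be removed because $g$ is bounded and continuous and $\Delta v_\eps\in L^1(D)$. After integrating by parts, we have
\begin{equation}\label{moll}
\iint_D\eta\,\nabla g(u_\eps)\cdot\nabla v_\eps\,dx\,dt\le\iint_D\big(G(u_\eps)\partial_t\eta-g(u_\eps)\nabla v_\eps\cdot\nabla\eta\big)\,dx\,dt.
\end{equation}
For a solution, this is an equality whatever the sign of $g$.

Let $\eps\to0$ along a sequence for which $u_\eps$, $\nabla v_\eps$ and $\overline e$ converge a.e.\ and in $L^1(D)$. As $g$ is bounded and $g(u)\nabla v=\nabla H(u)$, the right-hand side of \eqref{moll} tends to that of \eqref{energy}. On the left, \eqref{dom} shows that $\nabla g(u_\eps)\rightharpoonup\nabla g(u)$ weakly in $L^2(D)$, and that the integrands are uniformly integrable. By Egorov's theorem, $\nabla v_\eps$ converges uniformly to a bounded limit outside a set of arbitrarily small measure. So the left-hand side tends to $\iint_D\eta\,\nabla g(u)\cdot\nabla v\,dx\,dt$. This is the left-hand side of \eqref{energy}, because $g(u)=g(v^{1/m})$ is a Lipschitz $C^1$ function of $v$.
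\end{proof}

\section{Gradient estimates for supersolutions}

We begin with a Caccioppoli estimate that depends on the supersolution only through its upper bound.

\begin{lemma}\label{lem:cacc}
Let $u\le M$ be a weak supersolution in $\Omega_T$, and let $\alpha>\frac{m-1}2$. Then $u^\alpha\in\PS$, and all non-negative $\eta\in C_0^\infty(\Omega_T)$ satisfy
\[
\iint_{\Omega_T}\eta\,|\nabla u^\alpha|^2\,dx\,dt\le C(m,\alpha,M)\iint_{\Omega_T}\big(|\partial_t\eta|+|\Delta\eta|\big)\,dx\,dt.
\]
\end{lemma}

\begin{proof}
Condition \eqref{hyp} holds since $\nabla u^m\in L^2_{\loc}$. Take continuous functions $\gamma_j\ge0$, compactly supported in $(0,M+1)$, that increase to $s^{2\alpha-m-1}$ on this interval. We apply Lemma~\ref{lem:energy} with $g(s)=-\int_s^\infty\gamma_j(r)\,dr$. As $2\alpha-m>-1$,
\[
|G|\le\int_0^\infty r\gamma_j(r)\,dr\le\int_0^{M+1}r^{2\alpha-m}\,dr<\infty,
\]
and $|H(u)|\le mM^{m-1}|G(u)|$. The integrand on the left of \eqref{energy} increases to $\eta\chi_{\{u>0\}}u^{2\alpha-2m}|\nabla u^m|^2$. Monotone convergence and \eqref{chain} finish the proof.
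\end{proof}

To transfer this estimate to supercaloric functions, we approximate them by restarted solutions.

\begin{lemma}\label{lem:restart}
Let $u$ be locally bounded and $m$-supercaloric, let $B\Subset\Omega$ be a ball, and let $0<t_1<t_2<T$.
\begin{enumerate}
\item[(a)] For each non-negative $\zeta\in C_0^\infty(B)$ there is $L\ge0$ such that
\[
I(t):=Lt+\int_Bu(t)\zeta\,dx
\]
is non-decreasing on $[t_1,t_2]$.
\item[(b)] There is a sequence of weak supersolutions $u_h\le u$ in $B_{t_1,t_2}$ that converges to $u$ in $L^1_{\loc}(B_{t_1,t_2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\tau\in(t_2,T)$ and a bound $M$ for $u$ on $\overline B\times[t_1,\tau]$. For $s\in[t_1,t_2]$, let
\[
\mathcal F_s=\big\{f\in C^0(\overline B):\ 0\le f\le u(s),\ f=0\text{ on }\partial B\big\}.
\]
This class is closed under taking the maximum of two functions. By lower semicontinuity, it contains a sequence increasing to $u(s)$ in $B$.

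Given $f\in\mathcal F_s$, let $w$ be the solution in $B_{s,\tau}$ from Lemma~\ref{lem:exist}. Def.~\ref{def:cal} gives $w\le u$, so $w(t)\in\mathcal F_t$ for $s\le t\le t_2$. With $L=M^m\|\Delta\zeta\|_{L^1(B)}$, the equation implies $\frac d{dt}\int_Bw\zeta\,dx=\int_Bw^m\Delta\zeta\,dx\ge-L$. Hence
\begin{equation}\label{mass}
\int_Bu(t)\zeta\,dx\ge\int_Bw(t)\zeta\,dx\ge\int_Bf\zeta\,dx-L(t-s).
\end{equation}
Letting $f$ increase to $u(s)$ proves (a).

For (b), let $N\in\mathbb N$, $h=(t_2-t_1)/N$ and $s_k=t_1+kh$. For $k=0,\dots,N-1$ in turn, choose $f_k\in\mathcal F_{s_k}$ with
\[
\int_B\big(u(s_k)-f_k\big)\,dx\le h\qquad\text{and, if }k\ge1,\qquad f_k\ge w_{k-1}(s_k),
\]
and let $w_k$ be the solution starting from $f_k$ at time $s_k$. The second condition can be met by taking a maximum, because $w_{k-1}(s_k)\in\mathcal F_{s_k}$. Define
\[
u_h=w_k\quad\text{in }B\times[s_k,s_{k+1}).
\]
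Then $u_h\le u$.

Apply Lemma~\ref{lem:cacc} to $w_k$ with $\alpha=m$ and $\eta=\zeta(x)\theta(t)$, where the cut-off functions $\theta$ increase to $1$ on $(s_k,s_{k+1})$ and satisfy $\int|\theta'|\,dt\le2$. This shows that $\zeta|\nabla w_k^m|^2$ is integrable over the whole of $B_{s_k,s_{k+1}}$. Thus $\nabla u_h^m\in L^2_{\loc}(B_{t_1,t_2})$. Adding up the equations for the $w_k$, we find for non-negative $\ph\in C_0^\infty(B_{t_1,t_2})$ that
\begin{align*}
&\iint_{B_{t_1,t_2}}\big(-u_h\partial_t\ph+\nabla u_h^m\cdot\nabla\ph\big)\,dx\,dt\\
&\qquad=\sum_{k=1}^{N-1}\int_B\big(f_k-w_{k-1}(s_k)\big)\ph(s_k)\,dx\ge0.
\end{align*}
So $u_h$ is a weak supersolution.

Finally, for $s_k\le t<s_{k+1}$, the second inequality in \eqref{mass} and part (a) give
\[
\int_B(u-u_h)(t)\,\zeta\,dx\le I(t)-I(s_k)+h\|\zeta\|_\infty\le I(s_{k+1})-I(s_k)+h\|\zeta\|_\infty.
\]
When we integrate in $t$, the sum over $k$ telescopes:
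\[
0\le\iint_{B_{t_1,t_2}}(u-u_h)\zeta\,dx\,dt\le h\big(I(t_2)-I(t_1)+T\|\zeta\|_\infty\big).
\]
The functions $u_h$ do not depend on $\zeta$, so (b) follows as $N\to\infty$.
\end{proof}

\section{Gradient estimates for solutions}\label{sec:sol}

For solutions, we can test with positive powers of $u$, and no upper bound is needed.

\begin{lemma}\label{lem:sol}
Suppose that $u\in L^{m+1}_{\loc}(\Omega_T)$ is non-negative, satisfies \eqref{hyp}, and solves \eqref{pme} in the sense of distributions. Then, for every $p\ge1$,
\begin{equation}\label{allp}
u^{\frac{m+p}2}\in\PS\quad\text{and}\quad u\in L^\infty_{\loc}(0,T;L^{p+1}_{\loc}(\Omega)).
\end{equation}
\end{lemma}

\begin{proof}
Assume that $u\in L^{m+p}_{\loc}(\Omega_T)$ for some $p\ge1$. Take continuous functions $\gamma_j\ge0$, compactly supported in $(0,\infty)$, that increase to $ps^{p-1}$. We use the equality in \eqref{energy} with $g(s)=\int_0^s\gamma_j(r)\,dr$. By monotone convergence on the left and dominated convergence on the right,
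\begin{align*}
&\frac pm\iint_{\Omega_T}\eta\,\chi_{\{u>0\}}u^{p-m}|\nabla u^m|^2\,dx\,dt\\
&\qquad=\iint_{\Omega_T}\Big(\frac{u^{p+1}}{p+1}\,\partial_t\eta+\frac{m\,u^{m+p}}{m+p}\,\Delta\eta\Big)\,dx\,dt<\infty.
\end{align*}
In view of \eqref{chain}, this is the first assertion in \eqref{allp}. With $\eta=\zeta(x)\theta(t)$, the same identity says that $t\mapsto\int_\Omega u^{p+1}\zeta\,dx$ has a locally integrable weak derivative. That gives the second assertion.

Now put $f=u^{\frac{m+p}2}$ and $\sigma=\frac1{n+1}$. For a ball $B\Subset\Omega$ and a.e.\ $t$, the inequalities of H\"older and Sobolev yield
\[
\int_Bu^{m+p+\sigma}\,dx\le\|f\|_{L^{2+2/n}(B)}^2\|u\|_{L^1(B)}^\sigma\le C\|f\|_{H^1(B)}^2\|u\|_{L^1(B)}^\sigma.
\]
By \eqref{allp}, the right-hand side is locally integrable in time, so $u\in L^{m+p+\sigma}_{\loc}(\Omega_T)$. Starting from $p=1$, we pass any given exponent in finitely many steps.
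\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By a partition of unity, it suffices to work in a cylinder $B_{t_1,t_2}$ as in Lemma~\ref{lem:restart}. The supersolutions $u_h$ are uniformly bounded, so $u_h^\alpha\to u^\alpha$ in $L^2_{\loc}$ for every $\alpha>0$. For $\alpha>\frac{m-1}2$, Lemma~\ref{lem:cacc} bounds $\nabla u_h^\alpha$ in $L^2_{\loc}$ independently of $h$. Therefore $\nabla u^\alpha$ exists and is the weak limit of $\nabla u_h^\alpha$ in $L^2_{\loc}$. This proves \eqref{reg}. The case $\alpha=m$ lets us pass to the limit in the supersolution inequality for $u_h$, so $u$ is a weak supersolution.

For the continuity in time, take $\zeta$, $L$ and $I$ as in Lemma~\ref{lem:restart}\,(a). For $s,t\in(t_1,t_2)$,
\[
\int_B|u(s)-u(t)|\zeta\,dx=I(s)-I(t)-L(s-t)+2\int_B\big(u(t)-u(s)\big)_+\zeta\,dx.
\]
The last integral tends to $0$ as $s\to t$, by lower semicontinuity and dominated convergence. Since $I$ is non-decreasing, the left-hand side tends to $0$ as $s\uparrow t$. It also tends to $0$ as $s\downarrow t$, unless $t$ is one of the countably many jump points of $I$. Countably many cylinders and functions $\zeta$ suffice to cover $\Omega_T$, and local boundedness turns convergence in $L^1_{\loc}$ into convergence in $L^{m+1}_{\loc}$.
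\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Whenever $u^{\frac{m+1}2}\in\PS$, the chain rule \eqref{chain} with $\beta=\frac{2m}{m+1}\in(1,2)$ gives
\begin{equation}\label{flux}
\nabla u^m=\tfrac{2m}{m+1}u^{\frac{m-1}2}\nabla u^{\frac{m+1}2}\in L^1_{\loc}(\Omega_T).
\end{equation}
In that case, \eqref{weak1} and \eqref{weak2} are the same equation.

Each of (i) and (ii) implies the hypotheses of Lemma~\ref{lem:sol}. Indeed, $u\in L^{m+1}_{\loc}(\Omega_T)$ in both cases. Under (i) we have $e\le|\nabla u^m|^2$, and under (ii) we have $e\le4|\nabla u^{\frac{m+1}2}|^2$ by \eqref{flux}. Taking $p=1$ and $p=m$ in \eqref{allp}, we see that both $u^{\frac{m+1}2}$ and $u^m$ belong to $\PS$. Hence both \eqref{weak1} and \eqref{weak2} hold.

It remains to compare the two continuity conditions. Continuity in $L^{m+1}_{\loc}$ implies continuity in $L^2_{\loc}$. Conversely, let $u\in C^0((0,T);L^2_{\loc}(\Omega))$ and $B\Subset\Omega$. By \eqref{allp} with $p=m+1$, the norm $\|u(t)\|_{L^{m+2}(B)}$ is essentially bounded on compact time intervals. By continuity in $L^2(B)$ and Fatou's lemma, it is bounded there for all $t$. Interpolation between $L^2(B)$ and $L^{m+2}(B)$ now gives continuity in $L^{m+1}(B)$.
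\end{proof}

\end{document}
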